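\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TD}{\mathbb{T}_{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fptas}{\mathsf{FPTAS}}
\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\Qall}{Q_{\mathrm{all}}}
\newcommand{\Qbip}{Q_{\mathrm{bip}}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{An Unconditional Computational Transition for the Hard-Core and Antiferromagnetic 2-Spin Models on Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On graphs of maximum degree $\Delta$, approximating the hard-core partition function is easy below the tree uniqueness threshold $\lambda_c(\TD)$ and NP-hard above it. On bipartite graphs the problem above the threshold is \#BIS-hard. It has been conjectured to be of intermediate complexity: not solvable in polynomial time, yet easier than on general graphs.

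We prove the analogue of this conjecture, with no complexity assumption, for algorithms that access the graph by adjacency queries. Consider estimating $\frac1n\log Z$ within an additive error $\delta$. Below $\lambda_c(\TD)$, polynomially many queries in $1/\delta$ suffice. For every $\Delta\geq3$ and every $\lambda>\lambda_c(\TD)$, we show that bipartite graphs require $\exp(\delta^{-c})$ queries for some $c>0$, and that $\exp(O(\delta^{-2}))$ queries suffice for them. General graphs require $\Omega(n)$ queries. The same bounds hold in the non-uniqueness region of every antiferromagnetic 2-spin model other than the Ising model without external field. The bipartite lower bound comes from a killed branching process that lies below the local views of two random bipartite graphs. Our results do not decide whether \#BIS has an $\fpras$.
\end{abstract}

\section{Introduction}

The uniqueness threshold of the infinite $\Delta$-regular tree $\TD$ marks the point at which antiferromagnetic 2-spin partition functions become NP-hard to approximate. The reductions that prove this are built from bipartite gadgets, but they say nothing about bipartite inputs. In this paper we show that the same threshold marks a computational transition on bipartite graphs, in a model where lower bounds can be proved outright.

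We use the notation of \cite{GSV16}. A 2-spin model has edge activities $B_1\geq0$, $B_2>0$ and a vertex activity $\lambda>0$. Its partition function on a graph $G=(V,E)$ is
\[
Z_G=\sum_{\sigma\in\{-1,+1\}^V}\lambda^{n_-(\sigma)}B_1^{m^-(\sigma)}B_2^{m^+(\sigma)}.
\]
Here $n_-(\sigma)$ counts the vertices with spin $-1$, and $m^{\pm}(\sigma)$ counts the edges whose two ends have spin $\pm1$. We write $\mu_G$ for the Gibbs distribution. The model is \emph{antiferromagnetic} if $B_1B_2<1$. The choice $(B_1,B_2)=(0,1)$ gives the \emph{hard-core model}, and $B_1=B_2$, $\lambda=1$ gives the Ising model without external field.

For the hard-core model, non-uniqueness on $\TD$ means $\lambda>\lambda_c(\TD)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$. Weitz \cite{Weitz} gave an $\fptas$ below this value. Above it there is no $\fpras$ unless $NP=RP$ \cite{Sly,GGSVY,GSV16,SlySun}. Both results extend to antiferromagnetic 2-spin models \cite{LLY,SlySun,GSV15}.

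Less is known for bipartite graphs above the threshold. Local Markov chains mix torpidly \cite{DFJ,MWW,GSV16}. Cai et al.\ \cite{CGGGJSV} proved that approximation is \#BIS-hard, except for the Ising model without external field. Here \#BIS is the problem of counting independent sets in bipartite graphs. It is conjectured to have no $\fpras$ and yet to be easier than its version for general graphs \cite{DGGJ}.

We study these questions in the bounded-degree query model. The input is a graph on $[n]$, with $n$ known. Each vertex has $\Delta$ numbered \emph{ports}, and each edge occupies one port at each end. A query names a vertex and a port. The answer is either ``empty'' or the vertex and port at the other end. Up to a factor $O(\Delta)$, this is the usual adjacency-list model. A \emph{$\delta$-estimator} is a randomized algorithm that, with probability at least $2/3$, outputs the free energy $\frac1n\log Z_G$ within $\pm\delta$. Only queries are counted.

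Let $\Qall(\delta)$ be the least worst-case number of queries of a $\delta$-estimator for graphs of maximum degree at most $\Delta$, the worst case being over all $n$. Define $\Qbip(\delta)$ in the same way for bipartite graphs. An $\fpras$ is a $\delta$-estimator that runs in time polynomial in $n$ and $1/\delta$. Its natural counterpart here is a query bound polynomial in $1/\delta$.

\begin{theorem}\label{thm:hardcore}
Consider the hard-core model with $\Delta\geq3$ and $\lambda>0$. There are $c,C,\delta_0>0$ such that the following hold for all $0<\delta\leq\delta_0$.
\begin{enumerate}
\item If $\lambda<\lambda_c(\TD)$, then $\Qbip(\delta)\leq\Qall(\delta)\leq\delta^{-C}$.
\item If $\lambda>\lambda_c(\TD)$, then
\[
\exp(\delta^{-c})\ \leq\ \Qbip(\delta)\ \leq\ \exp(C\delta^{-2}).
\]
\item If $\lambda>\lambda_c(\TD)$, then $\Qall(\delta)=\infty$. In fact, for infinitely many $n$, every $\delta$-estimator makes at least $cn$ queries on some $n$-vertex graph.
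\end{enumerate}
\end{theorem}

The main result is Item 2. Its lower bound holds for all adaptive algorithms, even if they are told the bipartition. Items 1 and 3 are short consequences of known results, which we include for comparison. The theorem extends to the antiferromagnetic models for which \#BIS-hardness is known.

\begin{theorem}\label{thm:2spin}
Let $\Delta\geq3$ and let $(B_1,B_2,\lambda)$ be antiferromagnetic. Then the upper bound in Item 2 of Theorem~\ref{thm:hardcore} holds. The bound in Item 1 holds if the parameters lie strictly inside the uniqueness region of $\mathbb T_d$ for every $d\leq\Delta$. The lower bounds in Items 2 and 3 hold if the parameters lie in the non-uniqueness region of $\TD$, unless $B_1=B_2$ and $\lambda=1$.
\end{theorem}

\subsection{Closely Related Results}

Behnezhad, Roghani and Rubinstein \cite{BRR} proved that estimating the maximum matching size within $\eps n$ takes $d^{\Omega(1/\eps)}$ queries on graphs of large degree $d$. Their instances hide long augmenting paths by means of a hierarchy of ``delusive'' vertices. Our random graphs are a simplified variant of theirs, and that idea is due to them. We need a bound that is exponential in $1/\eps$ when $d$ is only polynomial in $1/\eps$. We obtain it by a short, self-contained domination argument.

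Liu and Yin \cite{LY} recently approximated \#BIS in time $\exp(\widetilde O(n^{1/3}))$. They use a concave variational formula for $\log Z$, which builds on an identity of Hazan and Jaakkola \cite{HJ}. Our upper bound on $\Qbip$ uses their formula, together with the observation that supergradient ascent on it is a local algorithm. Narang \cite{Narang} gave separations between bipartite and general graphs under complexity assumptions.

\subsection{Further Questions}

We do not resolve the conjecture of \cite{DGGJ} itself. Our hard instances have size exponential in a power of $1/\delta$, and our lower bounds place no restriction on an algorithm that can afford to read its whole input. Within the query model, we leave open the exact exponent in Item 2, the critical point, and the Ising model without external field.

\section{Proof Outline}\label{sec:outline}

We first prove a lower bound at zero temperature, where $\log Z_G$ is replaced by the independence number $\alpha(G)$. For this intermediate problem we allow parallel edges and large degrees.

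\begin{theorem}\label{thm:alpha}
Let $k\geq2$ and $d=1440000\,k^4$. Suppose that an algorithm estimates $\alpha(G)/n$ within $\pm\frac1{20k}$, with probability at least $0.65$, on every bipartite multigraph of maximum degree at most $d$. Then it makes more than $2^{k/2}/10$ queries on some such multigraph with $2^{\Theta(k)}$ vertices.
\end{theorem}

In Section~\ref{sec:graphs} we define two distributions $\G_0,\G_1$ on bipartite multigraphs with $n=(4k+2.1)N$ vertices, where $N=6000k^32^k$. Both contain a chain of $4k+2$ hidden classes of $N$ vertices. The chain is intact in $\G_1$ and is cut in the middle in $\G_0$. This changes the independence number.

\begin{lemma}\label{lem:gap}
Every $G\sim\G_0$ has $\alpha(G)\geq(2k+2)N$. With probability at least $0.99$, a graph $G\sim\G_1$ has $\alpha(G)\leq(2k+1.2)N$.
\end{lemma}

Only the two ends of the chain can be recognized by their degrees. A small set of decoy vertices ensures that each step from the ends toward the middle doubles the cost of recognizing a class. To prove this we pass to the random forests $\F_0,\F_1$ that describe $\G_0,\G_1$ locally. These forests and their \emph{explorations} are defined in Section~\ref{sec:tree}.

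\begin{lemma}\label{lem:coupling}
For every algorithm with $Q\leq2^{k/2}$ queries there is a randomized exploration with at most $2Q$ steps that has the following property. For $b\in\{0,1\}$, the output of the algorithm on $\G_b$ and that of the exploration on $\F_b$ are within total variation distance $7Q^22^{-k}$.
\end{lemma}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:forest}
For every exploration with at most $Q$ steps, the outputs on $\F_0$ and $\F_1$ are within total variation distance $Q^22^{-k}$.
\end{lemma}

The difficulty is adaptivity. An algorithm can spend its queries on the branches that look promising, so it does not suffice to show that informative branches are rare. We handle this by constructing one killed process that assigns to \emph{every} finite view at most the probability it has under each of the relevant classes. We then bound the probability of being killed by a small multiple of the expected number of steps.

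\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We have $2\cdot\frac{n}{20k}<0.8N$. By Lemma~\ref{lem:gap}, the algorithm's estimate of $\alpha(G)$ exceeds $(2k+1.6)N$ with probability at least $0.65$ under $\G_0$, and at most $0.36$ under $\G_1$. If it makes $Q\leq2^{k/2}/10$ queries, then by Lemmas~\ref{lem:coupling} and~\ref{lem:forest} these probabilities differ by at most $(14+4)Q^22^{-k}\leq0.18$. This is a contradiction.
\end{proof}

Section~\ref{sec:tree} proves Lemma~\ref{lem:forest}. Section~\ref{sec:hardness} transfers Theorem~\ref{thm:alpha} to fixed $\Delta,B_1,B_2,\lambda$ using Sly's gadget; this is where non-uniqueness enters. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:remaining} contains the deferred proofs, including those of Lemmas~\ref{lem:gap} and~\ref{lem:coupling}.

\section{Two Random Bipartite Graphs}\label{sec:graphs}

Fix $k\geq2$ and set
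\[
\eta=\frac1{100k^2},\qquad p=\frac\eta2,\qquad\gamma=\frac1{30k},\qquad d=\frac8{\gamma^2p},\qquad N=6000k^32^k,\qquad N'=\frac N{20k}.
\]
This is the value of $d$ in Theorem~\ref{thm:alpha}. The numbers $pN$, $\gamma N$ and $\eta N'$ are integers, and $N'\geq2^k$.

The left side consists of \emph{chain classes} $L_1,\dots,L_{2k+1}$ of size $N$ and \emph{decoy classes} $L'_1,\dots,L'_k$ of size $N'$. The right side consists of chain classes $R_0,\dots,R_{2k}$ of size $N$ and decoy classes $R'_1,\dots,R'_k$ of size $N'$. The \emph{level} of $L_i$ and of $R_i$ is $\ell_i=\min\{i,2k+1-i\}$. The level of $L'_j$ and of $R'_j$ is $j$. Thus $R_0$ and $L_{2k+1}$ are the only classes of level $0$.

Define a symmetric function $e_1$ on pairs of classes by the following values, all others being zero:
\begin{align*}
e_1(L_{i+1},R_i)&=pN&&(0\leq i\leq2k),\\
e_1(L_i,R'_j)=e_1(L'_j,R_i)&=\eta N&&(1\leq i\leq2k,\ 1\leq j\leq\ell_i),\\
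e_1(L'_i,R'_j)&=\eta N'&&(i\neq j),\\
e_1(L_i,R_i)&=(1-p-\ell_i\eta)N&&(1\leq i\leq2k),\\
e_1(L'_j,R'_j)&=N'-(k-1)\eta N'-2(k-j+1)\eta N&&(1\leq j\leq k).
\end{align*}
Since $2k\eta N=0.4N'$, the last quantity is at least $0.59N'$, which exceeds $pN$. The last two lines are chosen so that $\sum_Be_1(A,B)=|A|$ for every class $A$ of positive level.

Obtain $e_0$ from $e_1$ by subtracting $pN$ at $(L_{k+1},R_k)$ and $(L'_k,R'_k)$, and adding $pN$ at $(L_{k+1},R'_k)$ and $(L'_k,R_k)$. The row sums do not change, and the four classes involved all have level $k$.

To sample from $\G_b$, choose independently for each $c\in[d]$ a uniformly random matching that has exactly $e_b(A,B)$ edges between each left class $A$ and right class $B$. Its edges use port $c$ at both ends. Then name the left vertices $1,\dots,n/2$ and the right vertices $n/2+1,\dots,n$, in uniformly random order. The names reveal the sides but not the classes.

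Put $K_b(A,B)=e_b(A,B)/|A|$. When a vertex or class is under discussion, $D_i$ denotes the decoy class of level $i$ on the opposite side. Section~\ref{sec:tree} uses only the following two properties.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item Let $1\leq j\leq k$ and let $A$ have level at least $j$. Then
\[
K_1(A,\cdot)=\eta\sum_{i=1}^j\mathbf 1_{D_i}+(1-j\eta-p)\,\nu+p\,\nu',
\]
where $\mathbf 1_{D_i}$ is a point mass, $\nu$ is a distribution on classes of level at least $j$, and $\nu'$ is a distribution on classes of level at least $j-1$.
\item For every $A$, the rows $K_0(A,\cdot)$ and $K_1(A,\cdot)$ agree on classes of level less than $k$, and give the same total mass to level $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ have level $\ell\geq j$. If $A$ is a chain class, its row has mass $\eta$ on each of $D_1,\dots,D_\ell$ and mass $p$ on a class of level at least $\ell-1$. The rest lies on a class of level $\ell$. If $A$ is a decoy class, its row has mass $\eta$ on each $D_i$ with $i\neq\ell$ and more than $\eta$ on $D_\ell$. The rest lies on chain classes of level at least $\ell$, and we can take $\nu'=\nu$. This gives Item 1. Item 2 is immediate from the definition of $e_0$.
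\end{proof}

\section{Exploring the Infinite Tree}\label{sec:tree}

The forest $\F_b$ has infinitely many independent roots on each side. A root has label $A$, a class on its side, with probability $|A|/(n/2)$. A root has $d$ child positions and every other vertex has $d-1$. Given that a vertex has label $A$, each child position independently holds a vertex of label $B$ with probability $K_b(A,B)$, and is otherwise empty. The \emph{appearance} of a position records whether it is empty and, if it is not, its side and whether its level is $0$.

An \emph{exploration} proceeds in a bounded number of steps. Each step opens a new root, or a new child position of an opened vertex, and learns its appearance. Steps may depend on everything learned so far. By fixing its coins, we may assume in this section that the exploration is deterministic. A \emph{view} is a finite set of positions, closed under taking parents, with an appearance specified for each.

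\subsection{A Common Lower Bound}

On each side introduce auxiliary labels $*_0,\dots,*_k$. For $j\geq1$, a vertex labelled $*_j$ has the appearance of a vertex of positive level. Its children are labelled independently by
\begin{equation}\label{eq:star}
D_i\ \text{ with probability }\eta\ \ (1\leq i\leq j),\qquad
*_j\ \text{ with probability }1-j\eta-p,\qquad
*_{j-1}\ \text{ with probability }p.
\end{equation}
The label $*_0$ has a new appearance, \emph{alarm}, and an exploration halts as soon as it opens an alarm.

For a class or auxiliary label $A$, let $T(A)$ be the random $(d-1)$-ary tree with root label $A$, in which class labels reproduce by $K_1$ and auxiliary labels by \eqref{eq:star}. For an alarm-free view $\omega$ of a single tree, let $P_A(\omega)$ be the probability that $T(A)$ agrees with $\omega$. In particular $P_A(\emptyset)=1$, and $P_{*_0}(\omega)=0$ for $\omega\neq\emptyset$. Labels that we compare are always on the same side.

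\begin{lemma}\label{lem:dom}
If $0\leq j\leq k$ and the class $A$ has level at least $j$, then $P_{*_j}(\omega)\leq P_A(\omega)$ for every alarm-free view $\omega$.
\end{lemma}

\begin{proof}
We use induction on the size of $\omega$, for all $j$ at once. The cases $\omega=\emptyset$ and $j=0$ are trivial. Otherwise $A$ and $*_j$ have the same appearance, and we may assume that it matches the root of $\omega$. Let $\omega_c$ range over the nonempty restrictions of $\omega$ to the subtrees at the children of the root. Then
\[
P_A(\omega)=\prod_c\sum_BK_1(A,B)P_B(\omega_c).
\]
By Item 1 of Lemma~\ref{lem:kernel} and the induction hypothesis, the factor for $c$ is at least
\[
\eta\sum_{i\leq j}P_{D_i}(\omega_c)+(1-j\eta-p)P_{*_j}(\omega_c)+pP_{*_{j-1}}(\omega_c).
\]
The product of these quantities is $P_{*_j}(\omega)$.
\end{proof}

\subsection{The Probability of an Alarm}

Let $S$ be an exploration of a single tree, possibly with no steps. Let $q_A(S)$ be its expected number of steps on $T(A)$, including a step that opens an alarm. We have $q_A(S)=\sum_\omega P_A(\omega)$, where the sum is over the alarm-free views at which $S$ takes another step. Lemma~\ref{lem:dom} therefore gives
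\begin{equation}\label{eq:steps}
q_{*_{j-1}}(S)\leq q_{D_j}(S)\qquad(1\leq j\leq k).
\end{equation}

We will use the following observation twice. Suppose that a larger tree or forest contains a subtree that is independent of everything outside it. Fix everything outside. An exploration of the whole then induces a deterministic exploration of the subtree, which stops whenever the original one stops. The original exploration opens an alarm in the subtree exactly when the induced one does, and the two take the same number of steps in the subtree.

\begin{lemma}\label{lem:alarm}
Let $a_j(S)$ be the probability that $S$ opens an alarm in $T(*_j)$. Then $a_j(S)\leq2^{-j}q_{*_j}(S)$ for $0\leq j\leq k$.
\end{lemma}

\begin{proof}
We use induction on the maximum number of steps of $S$, for all $j$ at once. If $S$ has no steps, both sides are $0$. If it has a step and $j=0$, both sides are $1$.

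Now let $j\geq1$. Opening the root raises no alarm. Choose a child $c$ of the root, fix the subtrees at all other children, and let $S_c$ be the induced exploration of the subtree at $c$. Its maximum number of steps is smaller than that of $S$. The label of $c$ has law \eqref{eq:star}, and the trees $T(D_i)$ contain no alarm. So the conditional probability of opening an alarm in this subtree is
\begin{align*}
(1-j\eta-p)\,a_j(S_c)+p\,a_{j-1}(S_c)
&\leq2^{-j}\big[(1-j\eta-p)\,q_{*_j}(S_c)+2p\,q_{*_{j-1}}(S_c)\big]\\
&\leq2^{-j}\big[(1-j\eta-p)\,q_{*_j}(S_c)+\eta\,q_{D_j}(S_c)\big].
\end{align*}
The second inequality uses \eqref{eq:steps} and $2p=\eta$. By \eqref{eq:star}, the last bracket is at most the conditional expected number of steps taken in the subtree at $c$. Take expectations and sum over $c$.
\end{proof}

The second inequality explains the role of the decoys. Whatever effort an exploration would spend on an informative child before the alarm, it spends at least as much on a decoy child, and a decoy child is twice as likely.

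\subsection{Comparing the Two Forests}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $\F^{(r)}$ be the forest in which vertices at depth less than $r$ reproduce by $K_0$ and all others by $K_1$. Then $\F^{(0)}=\F_1$, and $\F^{(Q)}$ has the same law as $\F_0$ on all positions reachable in $Q$ steps. It suffices to show that the outputs on $\F^{(r)}$ and $\F^{(r+1)}$ are within distance $Q2^{-k}$.

In $\F^{(r)}$, take each vertex at depth $r+1$ whose label has level $k$, and replace its subtree by an independent copy of $T(*_k)$. Call the result $\F^*$. By Item 2 of Lemma~\ref{lem:kernel}, the same operation on $\F^{(r+1)}$ produces the same law.

In both $\F^{(r)}$ and $\F^{(r+1)}$, given the labels down to depth $r+1$, the subtrees rooted at that depth are independent trees $T(A)$. By Lemma~\ref{lem:dom}, each alarm-free view is therefore at most as likely under $\F^*$ as under either forest. Hence the total variation distance between the two outputs is at most the probability of opening an alarm in $\F^*$.

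To bound this probability, condition on the labels of $\F^*$ down to depth $r+1$. Apply Lemma~\ref{lem:alarm} to the exploration induced on each copy of $T(*_k)$, and sum over the copies. The result is at most $2^{-k}$ times the expected total number of steps, and so at most $Q2^{-k}$.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

Throughout this section $\Delta\geq3$, the parameters are antiferromagnetic and lie in the non-uniqueness region of $\TD$, and the model is not the Ising model without external field. Constants depend only on $\Delta,B_1,B_2,\lambda$. We prove the following reduction.

\begin{lemma}\label{lem:reduction}
There is a constant $C$ with the following property. Let $d\geq2$, $0<\eps<1/2$ and $\delta\leq(\eps/d)^C$. Any $\delta$-estimator yields an algorithm that estimates $\alpha(G)/n$ within $\pm\eps$, with probability at least $0.65$, for loopless $n$-vertex multigraphs $G$ of maximum degree at most $d$. The algorithm runs the estimator once, on a simple graph $G'$ of maximum degree at most $\Delta$ with at most $(d/\eps)^Cn$ vertices. If $G$ is bipartite, so is $G'$. If the estimator makes $Q$ queries, the algorithm makes at most $dQ+(d/\eps)^C$.
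\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:hardcore} and~\ref{thm:2spin}]
Take $d$ as in Theorem~\ref{thm:alpha} and $\eps=1/(20k)$. There is a constant $C'$ with $(d/\eps)^C\leq k^{C'}$ for all $k\geq2$. Given a small $\delta$, let $k=\lfloor\delta^{-1/C'}\rfloor$. Theorem~\ref{thm:alpha} and Lemma~\ref{lem:reduction} give
\[
d\,\Qbip(\delta)+k^{C'}>2^{k/2}/10.
\]
Hence $\Qbip(\delta)\geq\exp(\delta^{-c})$ for any fixed $c<1/C'$ and all small $\delta$.

For general graphs we use the linear lower bound for vertex cover of Bogdanov, Obata and Trevisan \cite{BOT}: there are constants $d$ and $\eps>0$ for which estimating $\alpha(G)/n$ within $\pm\eps$ on graphs of maximum degree $d$ takes $\Omega(n)$ queries. Apply Lemma~\ref{lem:reduction} with these constants. Taking the median of a constant number of runs raises the success probability from $0.65$ to $2/3$.
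\end{proof}

\begin{remark}
The bipartite instances have $n=2^{\Theta(k)}$ vertices. So for some constant $C''$ and infinitely many $n$, approximating $Z_G$ within a factor $\exp(n/\log^{C''}n)$ on bipartite graphs takes $n^{\Omega(1)}$ queries.
\end{remark}

\subsection{The Gadgets}

The first gadget is Sly's \cite{Sly}.

\begin{lemma}[\cite{Sly,GSV16,GSV15}; see also \cite{CGGGJSV}]\label{lem:gadget}
There are constants $0<q^-<q^+<1$ and $C_0$ such that the following holds for all large $m$. There is a simple bipartite graph $H$ of maximum degree at most $\Delta$ with at most $m^{C_0}$ vertices. It has sets $T_+,T_-$ of $m$ \emph{terminals} each, which lie on opposite sides and have degree at most $\Delta-1$. There is also a \emph{phase} map $Y$ from configurations to $\{+,-\}$ such that, for $i\in\{+,-\}$ and every assignment $\tau$ to $T=T_+\cup T_-$,
\[
\mu_H(Y=i)\geq m^{-C_0},\qquad
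\frac12\leq\frac{\mu_H(\sigma_T=\tau\mid Y=i)}{\Pi^i(\tau)}\leq2.
\]
Here $\Pi^i$ is the product distribution that assigns $-1$ with probability $q^{i}$ on $T_+$ and $q^{-i}$ on $T_-$.
\end{lemma}

This is the gadget lemma of \cite[Section 6]{GSV16}, with its size parameter polynomial in $m$ and only $m$ terminals retained on each side. The random gadget there succeeds with probability $1-o(1)$ and is simple with probability bounded away from $0$. The lemma's second moment hypothesis is verified for the hard-core model in \cite{GGSVY,GSV16}, and for all antiferromagnetic 2-spin models in \cite{GSV15}.

The second gadget supplies an external field, as in the symmetry breaking of \cite{CGGGJSV}. Let $J$ be a rooted graph, and let $z_\pm$ be the total weight of its configurations with root spin $\pm1$. Join the root to a terminal whose spin is $-1$ with probability $q$. The expected weight contributed by $J$ and the new edge is
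\[
\rho(q)=q(B_1z_-+z_+)+(1-q)(z_-+B_2z_+).
\]

\begin{lemma}\label{lem:field}
If $J$ is chosen suitably as a single vertex or a $4$-cycle, then $h:=\log\big(\rho(q^+)/\rho(q^-)\big)\neq0$.
\end{lemma}

\noindent The proof is given in Section~\ref{sec:field}.

\subsection{The Reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We use one copy $H_v$ of $H$ for each vertex $v$ of $G$. Write $x_v=1$ if its phase is $+$, and $x_v=0$ otherwise. An edge between independent spins that equal $-1$ with probabilities $q,q'$ has expected weight
\[
b(q,q')=B_1qq'+q(1-q')+(1-q)q'+B_2(1-q)(1-q').
\]
A direct calculation gives
\[
b(q^+,q^+)\,b(q^-,q^-)-b(q^+,q^-)^2=(B_1B_2-1)(q^+-q^-)^2<0.
\]
So, under the product distributions, an edge between $T_+$-terminals of $H_u$ and $H_v$ has expected weight
\[
\exp\big(\beta_0+\beta_1(x_u+x_v)-\beta_2x_ux_v\big)
\]
for constants $\beta_0,\beta_1$ and $\beta_2>0$. A copy of $J$ joined to a terminal of $H_v$ contributes $\rho(q^-)e^{hx_v}$ if the terminal is in $T_+$, and $\rho(q^+)e^{-hx_v}$ if it is in $T_-$.

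\emph{Construction.} Let $t=\lceil(C_2d/\eps)^2\rceil$ for a large constant $C_2$, and let $W=t\beta_2/2$. For $0\leq r\leq d$, let $s_r$ be an integer nearest to $(W-rt\beta_1)/h$. Then $|s_r|\leq C_1td$ for an integer constant $C_1$ that does not depend on $C_2$. Use Lemma~\ref{lem:gadget} with $m=(C_1+1)td$.

The block of $v$ consists of $H_v$ and $m$ copies of $J$. Reserve $t$ terminals of $T_+$ for each of the $d$ ports of $v$. For each edge of $G$, join the terminals reserved for its two ports by a matching, in order. If $v$ has degree $r$, join $|s_r|$ of its copies of $J$ to distinct unreserved terminals, in $T_+$ if $s_r\geq0$ and in $T_-$ otherwise. The other copies of $J$ remain separate components.

The resulting graph $G'$ is simple and has maximum degree at most $\Delta$. It has $Mn$ vertices, where $M$ is bounded by a polynomial in $d/\eps$. If $G$ is bipartite then so is $G'$: put the set $T_+$ of $H_v$ on the side of $v$. A query to the block of $v$ can be answered by querying the $d$ ports of $v$. The sides within a block can be made independent of $r$ by taking $m$ copies of $J$ with the root on each side, rather than $m$ in all; this changes nothing below. Thus the bipartition of $G'$ is known whenever that of $G$ is.

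\emph{The partition function.} Split $Z_{G'}$ according to the vector $x$ of phases, and apply Lemma~\ref{lem:gadget} in each block. This gives
\[
Z_{G'}=\sum_{x\in\{0,1\}^n}\theta(x)\exp\Big(\sum_v\kappa_{\deg v}+\sum_v(W+w_v)x_v-2W\sum_{uv\in E(G)}x_ux_v\Big),
\]
where $(2m^{C_0})^{-n}\leq\theta(x)\leq2^n$ and $|w_v|\leq|h|/2$. The number $\kappa_r$ collects the terms of a degree-$r$ block that do not depend on its phase. It does not depend on $G$, and $\kappa_r=\log Z_H+O(td)$.

The maximum of $\sum_vx_v-2\sum_{uv\in E(G)}x_ux_v$ is $\alpha(G)$, because removing an endpoint of an occupied edge increases this expression. Hence
\begin{equation}\label{eq:red}
\Big|\log Z_{G'}-\sum_v\kappa_{\deg v}-W\alpha(G)\Big|\leq\Big(\frac{|h|}2+2\log2+C_0\log m\Big)n\leq\frac{\eps Wn}3,
\end{equation}
where the last inequality holds when $C_2$ is large.

\emph{The algorithm.} For $C$ large we have $\delta M\leq\eps W/3$. The estimator then returns $\log Z_{G'}$ within $\pm\eps Wn/3$ with probability at least $2/3$. By Hoeffding's inequality, the degrees of $O(d^2/\eps^2)$ random vertices determine $\sum_v\kappa_{\deg v}$ within $\pm\eps Wn/3$ with probability at least $0.99$. By \eqref{eq:red}, the difference of the two estimates, divided by $Wn$, is within $\pm\eps$ of $\alpha(G)/n$ with probability at least $0.65$.
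\end{proof}

\section{Upper Bounds}\label{sec:upper}

In both cases we approximate $\log Z_G$ within $\delta n/2$ by a sum over the vertices. Each term is bounded by a constant and is determined by the ball of some radius $r$ around its vertex, together with the names in that ball. Averaging the terms at $O(\delta^{-2})$ random vertices gives a $\delta$-estimator with $O(\delta^{-2}\Delta^{r+1})$ queries.

\subsection{The Uniqueness Region}

Let $\pi_v=\mu_G(\sigma_v=+1\mid\sigma_u=+1\text{ for all }u<v)$. The chain rule for the all-plus configuration gives
\[
\log Z_G=\sum_v\Big(\frac{\deg v}2\log B_2-\log\pi_v\Big).
\]
Since $B_2>0$, each $\pi_v$ is bounded below by a positive constant. Under the uniqueness hypotheses of Theorems~\ref{thm:hardcore} and~\ref{thm:2spin}, strong spatial mixing holds at an exponential rate \cite{Weitz,LLY}. That is, changing a feasible pinning at distance at least $r$ from $v$ changes the marginal at $v$ by $O(e^{-\zeta r})$, for a constant $\zeta>0$. So for some $r=O(\log(1/\delta))$, pinning all vertices at distance $r$ to $+1$ changes $\log\pi_v$ by at most $\delta/2$. This proves $\Qall(\delta)\leq\delta^{-C}$.

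\subsection{Bipartite Graphs}

We may assume that the sides $V_1,V_2$ are known. Indeed, the double cover $G\times K_2$ has known sides, and for bipartite $G$ it consists of two copies of $G$.

For $u\in V_1$, let $x_u=1$ stand for spin $-1$. Summing over the spins on $V_2$ gives $Z_G=\sum_{x\in\{0,1\}^{V_1}}e^{\Phi(x)}$, where
\[
\Phi(x)=\log\lambda\sum_{u\in V_1}x_u+\sum_{v\in V_2}\phi_v(x),\qquad
\phi_v(x)=\log\big(\lambda B_1^{s}+B_2^{\deg v-s}\big),\quad s=\sum_{u\sim v}x_u,
\]
with $0^0=1$. The expression for $\phi_v$ is convex in $s$; for $B_1=0$ this follows by taking a limit. Hence $\phi_v$ is supermodular, and its Lov\'asz extension
\[
\hat\phi_v(z)=\int_0^1\phi_v(\mathbf 1[z>y])\,dy
\]
is concave \cite{Lovasz}. A supergradient $\partial\hat\phi_v(z)$ is given by the increments of $\phi_v$ as the neighbors of $v$ are switched from $0$ to $1$ in decreasing order of $z$, with ties broken by name. Its entries are bounded by a constant.

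Let $\xi_u=\log(U_u/(1-U_u))$ for independent uniform variables $U_u\in(0,1)$, $u\in V_1$. A \emph{policy} is a family $f=(f_u)_{u\in V_1}$ in which $f_u\in[0,1]$ is a measurable function of $\xi_{\leq u}$. Set
\begin{equation}\label{eq:Psi}
\Psi(f)=\sum_{u\in V_1}\E\big[(\xi_u+\log\lambda)f_u\big]+\sum_{v\in V_2}\E\,\hat\phi_v(f).
\end{equation}

\begin{lemma}[\cite{HJ,LY}]\label{lem:var}
The maximum of $\Psi$ over all policies is $\log Z_G$.
\end{lemma}

\begin{proof}
We include the short argument. Since $\Psi(f)=\int_0^1\Psi(\mathbf 1[f>y])\,dy$, it suffices to consider $\{0,1\}$-valued policies $X$. Let $y_u=\Pr(X_u=1\mid\xi_{<u})$, and write $\Ent$ for Shannon entropy. Then
\[
\E[\xi_uX_u\mid\xi_{<u}]\leq\int_{1-y_u}^1\log\frac y{1-y}\,dy=-y_u\log y_u-(1-y_u)\log(1-y_u).
\]
Summing gives $\sum_u\E[\xi_uX_u]\leq\sum_u\Ent(X_u\mid\xi_{<u})\leq\Ent(X)$. Therefore $\Psi(X)\leq\E\Phi(X)+\Ent(X)\leq\log Z_G$. Equality holds throughout if $X_u=\mathbf 1[U_u>1-y_u]$ and $y_u$ is the Gibbs probability that $x_u=1$ given $x_{<u}=X_{<u}$.
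\end{proof}

Use the inner product $\langle f,f'\rangle=\sum_u\E[f_uf'_u]$, and define
\[
g_u(f)=\E\Big[\xi_u+\log\lambda+\sum_{v\sim u}\partial_u\hat\phi_v(f)\ \Big|\ \xi_{\leq u}\Big].
\]
Then $\|g(f)\|^2\leq C_3n$ for a constant $C_3$. By concavity, $\Psi(f')\leq\Psi(f)+\langle g(f),f'-f\rangle$ for all policies $f,f'$. Fix an integer $I$ and put $f^0=0$. Let $f^{i+1}$ be $f^i+I^{-1/2}g(f^i)$ with each coordinate truncated to $[0,1]$. This is again a policy. If $f^*$ is optimal, then
\[
\|f^{i+1}-f^*\|^2\leq\|f^i-f^*\|^2-2I^{-1/2}\big(\log Z_G-\Psi(f^i)\big)+C_3n/I.
\]
Sum over $i<I$ and use $\|f^*\|^2\leq n$ to obtain
\[
0\leq\log Z_G-\frac1I\sum_{i<I}\Psi(f^i)\leq\frac{(1+C_3)\,n}{2\sqrt I}.
\]
The right side is at most $\delta n/2$ for some $I=O(\delta^{-2})$.

It remains to check locality. The conditional expectation in $g_u$ only integrates out the independent variables $\xi_w$ with $w>u$. By induction, $f^i_u$ is a function of the $\xi_w$ with $w$ within distance $2i$ of $u$, and this function is determined by that ball and its names. So each term of \eqref{eq:Psi}, averaged over $i<I$, is bounded and is determined by a ball of radius $2I+2$. This proves $\Qbip(\delta)\leq\exp(C\delta^{-2})$, and completes the proofs of Theorems~\ref{thm:hardcore} and~\ref{thm:2spin}, subject to the lemmas proved below.

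\section{Remaining Proofs}\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:gap}}

In $\G_0$ there are no edges between $R_k$ and $L_{k+1}$. Hence $R_0\cup\dots\cup R_k\cup L_{k+1}\cup\dots\cup L_{2k+1}$ is an independent set of size $(2k+2)N$.

Now consider $\G_1$. Fix $0\leq i\leq2k$ and sets $X\subset L_{i+1}$, $X'\subset R_i$ of size $\gamma N$. For each port number, the edges between $L_{i+1}$ and $R_i$ form a uniformly random matching of size $pN$. Reveal them one at a time. Since $p\leq\gamma/2$, each edge joins $X$ to $X'$ with conditional probability at least $\gamma^2/4$. So the probability that no edge joins $X$ to $X'$ is at most $\exp(-\gamma^2pNd/4)=e^{-2N}$. By a union bound, except with probability $(2k+1)4^Ne^{-2N}<0.01$, every such pair $X,X'$ is joined by an edge.

On this event, a maximal matching between $L_{i+1}$ and $R_i$ has at least $(1-\gamma)N$ edges. These $2k+1$ pairs of classes are disjoint. An independent set misses an endpoint of each matching edge, so
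\[
\alpha(G)\leq(4k+2.1)N-(2k+1)(1-\gamma)N\leq(2k+1.2)N.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:coupling}}

We may assume that the algorithm never asks a query whose answer it already knows. The exploration simulates it as follows. When the algorithm names an unseen vertex, open a new root on the side of that name. When it queries a port, open the corresponding child position. If that position is occupied, give the child a uniformly random unused name on its side. This takes at most $2Q$ steps and does not depend on $b$.

Couple the run on $\G_b$ with the run on $\F_b$ one query at a time, keeping the classes of all seen vertices equal. At most $2Q$ vertices are seen, and every class has at least $N'\geq2Q$ vertices. A query $(v,c)$ can break the coupling in three ways.
\begin{enumerate}
\item If $v$ is unseen, then in $\G_b$ it is a uniformly random unseen vertex on its side. The law of its class is within distance $2Q/(n/2)\leq2Q/N'$ of the law of a root label.
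\item Let $A$ be the class of $v$. Exactly $e_b(A,B)$ of the $|A|$ ports numbered $c$ in $A$ lead to $B$. At most $Q$ of these ports have been revealed, and the others are exchangeable. So the law of the class at the other end is within distance $Q/N'$ of its law in the forest.
\item Given that this class is $B$, the other end is uniform among the vertices of $B$ whose port $c$ has not been revealed. It has been seen before with probability at most $2Q/(N'-Q)\leq4Q/N'$. Otherwise its name is uniform among the unused names on its side.
\end{enumerate}
The coupling therefore fails with probability at most $7Q^2/N'\leq7Q^22^{-k}$.\qed

\subsection{Proof of Lemma~\ref{lem:field}}\label{sec:field}

The affine function $\rho$ is constant exactly when $z_-(1-B_1)=z_+(1-B_2)$. A single vertex has $z_-/z_+=\lambda$, so it works unless $\lambda(1-B_1)=1-B_2$. Suppose that this equality holds. Then $B_1\neq1$, because $B_1B_2<1$. Also $\lambda\neq1$, because otherwise $B_1=B_2$ and we have the excluded model. It suffices to show that the $4$-cycle has $z_-/z_+\neq\lambda$.

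Put $z=\lambda B_1+1=\lambda+B_2$. The matrix
\[
P=\frac1z\begin{pmatrix}\lambda B_1&1\\ \lambda&B_2\end{pmatrix}
\]
is stochastic, with stationary distribution $(\lambda,1)/(1+\lambda)$. Its second eigenvalue is $\vartheta=\lambda(B_1B_2-1)/z^2\neq0$. For the $4$-cycle, $z_-$ and $z_+$ are the diagonal entries of $z^4P^4$. Hence
\[
\frac{z_-}{z_+}=\frac{\lambda+\vartheta^4}{1+\lambda\vartheta^4}.
\]
This differs from $\lambda$, since $\vartheta^4(1-\lambda^2)\neq0$.\qed

\end{document}
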